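# Regularity, Stability and Averaging for Switching Jump Diffusions with Arbitrarily Large State-Dependent Intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider possibly degenerate jump diffusions that switch between finitely many modes at state-dependent rates. We prove that the semigroup propagates regularity with constants independent of the size of these rates. No small parameter, separation of time scales, irreducibility, reversibility or spectral gap is assumed. This yields a quantitative Trotter–Kato theorem in which two switching mechanisms are compared through their resolvents. As an application, we obtain an averaging principle valid for every rate matrix: averaging the transitions that fire at least $M$ times per unit time produces a weak error of at most $C/M$, and this order is optimal. We also show that a splitting scheme has weak order one uniformly in the rates.

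## 1 Introduction

This paper deals with hybrid Markov processes $(X_t,I_t)$ with infinitesimal operator
$$
(\mathcal Lf)_i(x)=\tfrac12\mathrm{Tr}\big(a_i\nabla^2f_i\big)+b_i\cdot\nabla f_i+\sum_{j\in S}\int_E\big[f_j(x+c_{ij}(z,x))-f_i(x)\big]\gamma_{ij}(z,x)\,\mu(dz).\tag{1}
$$
In this formula,

- $x\in\mathbb R^d$ is the continuous state and $i\in S=\{1,\dots,n\}$ is the mode (the state of a gene, an enzyme or an ion channel, for instance);
- $a_i(x)$ and $b_i(x)$ are the covariance and the drift in mode $i$, and $a_i$ may degenerate or vanish;
- $(E,\mathcal E,\mu)$ is a $\sigma$-finite space of marks, and a jump with mark $z$ leads from $(x,i)$ to $(x+c_{ij}(z,x),j)$ with intensity $\gamma_{ij}(z,x)\ge0$;
- the *switching rates* $q_{ij}(x)=\int_E\gamma_{ij}(z,x)\mu(dz)$, $i\ne j$, are the off-diagonal entries of a Markov generator $Q(x)$ on $S$.

Bally, Goreac and Rabiet [1] proved that jump diffusions with state-dependent intensity preserve $C_b^k$, and deduced error bounds for replacing small jumps by a drift or a Brownian motion. Their constants contain the integrals $\int|\partial^\alpha\ln\gamma|^p\gamma\,d\mu$, which grow with the intensity. In applications, the switching rates spread over many orders of magnitude. The same paper points to the need for a mathematical criterion deciding which jumps should be averaged and which should be kept.

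We give such a criterion for (1), with estimates in which the size of the rates plays no part. Our only quantitative condition on $Q$ is
$$
|\partial^\alpha q_{ij}|\le K_{|\alpha|}(1+q_{ij}).\tag{2}
$$
It allows $q_{ij}=\kappa_{ij}e^{h_{ij}(x)}$ with $h_{ij}\in C_b^\infty$ and completely arbitrary $\kappa_{ij}\in[0,\infty)$. The constants below are then independent of $(\kappa_{ij})$.

The first result (Theorem 6), on which the others rest, is that for every $k$ and every $\theta\in(0,1]$ the semigroup satisfies
$$
\sup_{t\le T}\|P_tf\|_k\le C\|f\|_{k+\theta}.\tag{3}
$$
The second result (Theorem 7) concerns stability. For two models that differ only by their switching rates, and a function $f$ of $x$ alone,
$$
\sup_{t\le T}\|P_tf-\widehat P_tf\|_0\le C\,\big\|(1-Q)^{-1}-(1-\widehat Q)^{-1}\big\|_4\,\|f\|_7 .\tag{4}
$$
The right-hand side can be small when $Q-\widehat Q$ is huge.

The third result (Theorem 9) is the selection criterion. Put
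$$
m_i=\sum_{l}\big[(1-Q)^{-1}\big]_{li},\qquad F_{ij}=m_iq_{ij}.\tag{5}
$$
Thus $F_{ij}(x)$ is the expected number of transitions $i\to j$ made by the chain with frozen generator $Q(x)$ before an exponential time of mean one, summed over the initial modes. Choose any $M\ge1$, merge the modes linked by transitions with $F_{ij}+F_{ji}\ge M$, and average the coefficients with the weights $m_i$. Then
$$
\sup_{t\le T}\big|\mathbb E\varphi(X_t)-\mathbb E\varphi(\overline X_t)\big|\le \frac CM\,\|\varphi\|_7 .\tag{6}
$$
No gap is required between the averaged transitions and the others. Finally, Theorem 12 gives a splitting scheme of weak order one, uniformly in the rates.

The difficulty in (3) is that differentiating the Kolmogorov equation produces the term $(\partial Q)P_tf$, whose coefficient is as large as the rates. We multiply the resolvent equation by the weights $m_i$, which turns $Q$ into a circulation, and write it in the basis given by the cuts of a spanning tree of maximal flux. In this basis, every derivative of the matrix $m(\zeta-Q)$ is seen to be a bounded multiple of the matrix itself. The equation then converts the large term into one that the non-switching part of $\mathcal L$ controls.

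Averaging for state-dependent switching is classically stated for $Q=Q_0/\epsilon$ or $Q=Q_0/\epsilon+Q_1$ as $\epsilon\to0$; see [5, 7] for piecewise deterministic Markov processes (PDMP) and [15] for diffusions. Sun and Xie [20] obtain the optimal weak error $O(\epsilon)$ when $Q_0$ is uniformly ergodic and the noise is elliptic. Several ergodic classes are treated in [10]. For a fast Ornstein–Uhlenbeck component, [3] gives a scheme of uniform weak order $1/2$. In these results the constants depend on the fast dynamics.

For a finite chain without a continuous component, hierarchies of scales are analysed asymptotically in [2, 4, 14]. Coarse-graining errors without an explicit small parameter are bounded in [11], and resolvents are used to characterize metastability in [13]. To our knowledge, no estimate of type (3), (4) or (6) that is uniform over all rate matrices was available for coupled systems.

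Several of our ingredients have precedents:

- Aggregation with equilibrium weights goes back to Simon and Ando [17].
- The insensitivity of invariant laws to relative errors is due to O'Cinneide [16], and the relevance of transition frequencies appears in [18].
- Circulations are known to satisfy a sector condition [12].
- Bases selected by weight are used for stiff linear systems by Vavasis [21].
- The proofs of Theorems 7 and 12 use perturbed test functions in the sense of [6].

Our results have the following limits. The constants depend on $n$, which is unavoidable (Example 11). The non-switching coefficients are smooth and bounded, so we do not cover the unbounded drifts of [20] or drifts that grow with the rates. Unlike [1], we lose an arbitrarily small fraction of a derivative, and we need invertible jump maps when a diffusion is present. Fast rates that vanish somewhere violate (2) and lead to different limits [8].

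Section 2 contains the notation and the assumptions. Section 3 studies the frozen chain. Regularity is proved in Section 4 and stability in Section 5. Sections 6 and 7 present the two applications. The technical proofs are collected in Section 8.

## 2 Notations

- Functions on $\mathbb R^d\times S$ are column vectors $f=(f_i(x))$, possibly complex. Matrices depending on $x$ act on them by multiplication. Scalars are identified with multiples of the identity.
- For scalar, vector or matrix functions, $\|f\|_k$ is the sum of the supremum norms of the derivatives of order at most $k$. For non-integer $s$, $\|f\|_s$ is the Hölder norm. We write $\|\gamma(z)\|_k=\sum_{i,j}\|\gamma_{ij}(z,\cdot)\|_k$.
- $\Phi_t=e^{tQ(x)}$ and $R(\zeta)=(\zeta-Q(x))^{-1}$ are the frozen semigroup and its resolvent.
- For families of operators, $(B*B')_t=\int_0^tB_{t-s}B'_s\,ds$.

### 2.1 The Hybrid System

We fix constants $K=(K_k)_{k\ge0}$ and a measurable function $\ell:E\to[0,1]$ measuring the size of the jumps. The following assumptions are in force throughout, for all $k$, $i$ and $j$.

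**Assumption $H_0$.** $\int_E\|\gamma(z)\|_k\,\mu(dz)<\infty$. No bound on this quantity is imposed.

**Assumption $H_1$.** The matrices $a_i$ are symmetric and nonnegative, and
$$
\|a_i\|_k+\|b_i\|_k\le K_k,\qquad\|c_{ij}(z,\cdot)\|_k\le K_k\ell(z),\qquad\int_E\ell(z)\|\gamma(z)\|_k\,\mu(dz)\le K_k .
$$

**Assumption $H_2$.** Inequality (2) holds for $i\neq j$ and every multi-index $\alpha$.

**Assumption $H_3$.** Either all the $a_i$ vanish (Case I), or $\det(1+\nabla_xc_{ij})\ge1/K_0$ (Case II).

Switches that do not move $x$ have $\ell=0$, so $H_1$ does not restrict their rates. A reaction with rate of order $N$ that moves $x$ by $1/N$ is also allowed, whether or not it changes the mode.

**Convention.** The constants $C$ and $c>0$ depend only on $n$, $d$, $K$, the horizon $T$ and the orders of differentiation involved. They never depend on the size of the rates, nor on the parameters $\lambda,\zeta,M,h$ introduced below.

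We write $\mathcal L=Q+\mathcal A$, where
$$
(\mathcal Af)_i=\tfrac12\mathrm{Tr}\big(a_i\nabla^2f_i\big)+b_i\cdot\nabla f_i+\sum_j\int_E\big[f_j(x+c_{ij})-f_j(x)\big]\gamma_{ij}\,d\mu .
$$
By $H_1$, $\|\mathcal Af\|_k\le C\|f\|_{k+2}$.

### 2.2 Preliminary Results

We use two results of Oleinik [19, Section 3.2].

- A diffusion with coefficients $a\ge0$ and $b$ in $C_b^\infty$ is well posed. Its semigroup preserves $C_b^\infty$, with bounds $A_ke^{B_kt}$ for the norms $\|\cdot\|_k$.
- For such an $a$ and every real symmetric matrix $V$,
$$
\big(\mathrm{Tr}(\partial_pa\,V)\big)^2\le C\|a\|_2\,\mathrm{Tr}(VaV).\tag{7}
$$

By $H_0$, the jump part of (1) is bounded on every $C_b^k$. Hence the process is well defined, and the perturbation series shows that its semigroup $P_t$ preserves $C_b^\infty$ with exponential bounds. These bounds depend on the rates and are used only qualitatively. For smooth $v_t$ we have Duhamel's formula
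$$
v_t=P_tv_0+\int_0^tP_{t-s}(\partial_sv_s-\mathcal Lv_s)\,ds.\tag{8}
$$
By mollification, it suffices to prove our error bounds for $f\in C_b^\infty$.

**Lemma 1.** *Let $g$ be a continuous, exponentially bounded function from $[0,\infty)$ to a Banach space, and let $p\ge0$ be an integer. Suppose that the derivative of order $p+1$ of its Laplace transform extends holomorphically to $\{\mathrm{Re}\,\zeta>\lambda\}$, $\lambda\ge0$, with norm at most $B|\zeta|^{-2}$. Then $|g(t)|\le2Be^{\lambda t}t^{-p}$.*

**Proof.** This derivative is the Laplace transform of $(-t)^{p+1}g(t)$. Invert it, and move the line of integration to $\mathrm{Re}\,\zeta=\lambda+1/t$. On this line $\int|\zeta|^{-2}|d\zeta|\le\pi t$. ∎

## 3 Differentiability of the Frozen Resolvent

Let $\lambda\ge1$ and $\mathrm{Re}\,\zeta\ge\lambda$. Extending (5), which is the case $\lambda=1$, we set
$$
m_i=\lambda\sum_lR_{li}(\lambda),\qquad m=\mathrm{diag}(m_i),\qquad A=m(\zeta-Q),\qquad Z=A^{-1}.
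$$
The definition of $m_i$ is equivalent to
$$
\sum_{i\in S}m_iQ_{ij}=\lambda(m_j-1).\tag{9}
$$
We add a vertex $0$ and put $S_0=S\cup\{0\}$. For distinct $i,j\in S$ we define fluxes and symmetric weights by
$$
F_{ij}=m_iq_{ij},\qquad F_{i0}=\lambda m_i,\qquad F_{0i}=\lambda,
$$
$$
w_{ij}=F_{ij}+F_{ji},\qquad w_{i0}=w_{0i}=F_{i0}+F_{0i}+|\zeta-\lambda|m_i .
$$
Note that $w_{i0}\ge\lambda+|\zeta|m_i$. Entries of vectors and of $Z$ with an index $0$ are defined to be zero.

**Lemma 2.** *For all multi-indices $\alpha,\beta$:*

*(a) $0<m_i\le n$ and $|\partial^\alpha m_i|\le Cm_i$;*

*(b) $|(\partial^\beta A)(\partial^\alpha Z)|\le C$;*

*(c) for distinct $i,j\in S_0$ and $l\in S$,*
$$
w_{ij}\big(|\partial^\alpha(Z_{il}-Z_{jl})|+|\partial^\alpha(Z_{li}-Z_{lj})|\big)\le C.
$$

The proof is given in Section 8.1. Assertion (c) extends a familiar fact about electrical networks: the current through an edge cannot exceed the injected current.

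**Corollary 3.** *For $\mathrm{Re}\,\zeta\ge\lambda$, $0<t\le T$ and $k,p\ge0$,*
$$
\|Z\|_k\le C/\lambda,\qquad\|R(\zeta)\|_k\le C/|\zeta|,\qquad\|\partial_t^p\Phi_t\|_k\le Ct^{-p}.\tag{10}
$$
*For $\lambda=1$ and $R=R(1)$,*
$$
(1+F_{ij})\,|\partial^\alpha(R_{il}-R_{jl})|\le C .\tag{11}
$$
*Moreover, if $1/m$ denotes the function $(x,i)\mapsto1/m_i(x)$, then*
$$
\int_0^\infty e^{-\lambda t}P_t(1/m)\,dt\le C/\lambda .\tag{12}
$$

**Proof.** We have $R(\zeta)=Zm$. The first two bounds in (10) follow from (a) and from (c) with $j=0$. Together with (c) for $i,j\in S$, they give (11).

The Laplace transform of $\partial_t^p\Phi_t$ is $Q^pR(\zeta)$. Its derivative of order $p+1$ is $\pm(p+1)!\,(\zeta R-1)^pR^2$, so Lemma 1 with $\lambda=1$ gives the third bound.

Finally, take $\zeta=\lambda$ and $v=Z\mathbf 1$. Then $1/m=(\lambda-Q)v=(\lambda-\mathcal L)v+\mathcal Av$. The integral in (12) therefore equals $v+\int_0^\infty e^{-\lambda t}P_t\mathcal Av\,dt$, and $\|v\|_2\le C/\lambda$. ∎

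## 4 Differentiability of the Semigroup

In Case I we put $|u|_k=\|u\|_k$ and $\mathcal D_k(u)=0$. In Case II we put $\rho(x)=(1+|x|^2)^{-d}$ and
$$
|u|_k^2=\sum_{|\alpha|\le k}\sum_i\int|\partial^\alpha u_i|^2\rho\,dx,\qquad
\mathcal D_k(u)^2=\sum_{|\alpha|\le k}\sum_i\int m_i\,\big|a_i^{1/2}\nabla\partial^\alpha u_i\big|^2\rho\,dx .
$$
The next lemma, proved in Section 8.2, concerns only the non-switching part.

**Lemma 4.** *Let $u\in C_b^\infty$, $k\ge1$ and $|\alpha|\le k$. Then*
$$
|m\mathcal Au|_{k-1}+\big|[\partial^\alpha,m\mathcal A]u\big|_0\le C\big(\mathcal D_k(u)+|u|_k\big)\le C|u|_{k+1}.\tag{13}
$$
*In Case II, if $u\ge0$, then also*
$$
\sum_i\int m_i(\mathcal Au)_i\,\rho\,dx\le C\sum_i\int u_i\,\rho\,dx.\tag{14}
$$

**Proposition 5.** *For each $k\ge2$ there is $\lambda=\lambda_k$, depending only on $k,n,d,K$, such that*
$$
|u|_k\le|m(\zeta-\mathcal L)u|_k\qquad\text{for }u\in C_b^\infty,\ \mathrm{Re}\,\zeta\ge\lambda .\tag{15}
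$$

**Proof.** **Step 1** (Differentiating the equation). Let $\lambda\ge1$ be arbitrary and $g=m(\zeta-\mathcal L)u=Au-m\mathcal Au$. For $|\alpha|\le k$, put $v=\partial^\alpha u$ and
$$
g_\alpha:=m(\zeta-\mathcal L)v=\partial^\alpha g-[\partial^\alpha,A]u+[\partial^\alpha,m\mathcal A]u .
$$
Write $u=Z(Au)$. By Leibniz's formula, $[\partial^\alpha,A]u$ is a linear combination of terms
$$
(\partial^\beta A)(\partial^{\beta'}Z)\,\partial^{\beta''}(Au),\qquad\beta+\beta'+\beta''=\alpha,\quad\beta\ne0 .
$$
Lemma 2(b) therefore gives $|[\partial^\alpha,A]u|_0\le C|Au|_{k-1}$. Since $Au=g+m\mathcal Au$, (13) yields
$$
|g_\alpha|_0\le C\big(|g|_k+\mathcal D_k(u)+|u|_k\big).\tag{16}
$$

**Step 2** (Case I). We have $v=\int_0^\infty e^{-\zeta t}P_t(m^{-1}g_\alpha)\,dt$, so (12) gives $\lambda|v|_0\le C|g_\alpha|_0$. Summing over $\alpha$ and using (16),
$$
(\lambda-C)|u|_k\le C|g|_k .\tag{17}
$$

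**Step 3** (Case II). Let $\psi_i=|v_i|^2$. The contribution of the jumps to the carré du champ is nonnegative, so
$$
-2\,\mathrm{Re}\big(\bar v_i(\mathcal Lv)_i\big)\ge-(\mathcal L\psi)_i+|a_i^{1/2}\nabla v_i|^2 .
$$
By (9) and (14),
$$
-\sum_i\int m_i(\mathcal L\psi)_i\,\rho\ge(\lambda-C)|v|_0^2-\lambda\sum_i\int m_i\psi_i\,\rho .
$$
Since $2\,\mathrm{Re}\,\zeta\ge\lambda$, we obtain
$$
(\lambda-C)|v|_0^2+\mathcal D_0(v)^2\le2\,\mathrm{Re}\sum_i\int(g_\alpha)_i\bar v_i\,\rho\le2|g_\alpha|_0|v|_0 .
$$
Sum over $\alpha$, use (16), and absorb $\mathcal D_k(u)$ by Young's inequality. This gives (17) again.

The constants in (17) do not depend on $\lambda$, so it remains to take $\lambda$ large. ∎

**Theorem 6.** *For every integer $k\ge1$, every $\theta\in(0,1]$ and every $f\in C_b^{k+\theta}$, we have $P_tf\in C_b^k$ and*
$$
\sup_{t\le T}\|P_tf\|_k\le C\|f\|_{k+\theta},
$$
*where $C$ depends only on $k,\theta,T,n,d$ and $K$.*

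**Proof.** **Step 1** (The resolvent). For $k\ge2$, let $Y_k$ be the completion of $C_b^\infty$ for $|\cdot|_k$. The operator $\mathcal L$ is continuous from $Y_k$ to $Y_{k-2}$, hence closable in $Y_k$. The domain of its closure contains $Y_{k+2}\supset C_b^{k+3}$, and (15) extends to this domain.

For $f\in C_b^\infty$ and sufficiently large real $\zeta$, the function $u=\int_0^\infty e^{-\zeta t}P_tf\,dt$ lies in $C_b^{k+3}$ and solves $(\zeta-\mathcal L)u=f$. For such $\zeta$, the range of $\zeta-\mathcal L$ is dense, and it is closed by (15). Thus $G(\zeta)=(\zeta-\mathcal L)^{-1}$ exists.

Wherever $G$ exists in the half-plane $\mathrm{Re}\,\zeta\ge\lambda_k$, (15) gives $|Gf|_k\le|mf|_k\le C|f|_k$. Neumann series of a fixed radius therefore extend $G$ holomorphically to this whole half-plane.

**Step 2** (A fixed loss of derivatives). From $G=R+G\mathcal AR$, (10) and (13), we get $|Gf|_k\le C|\zeta|^{-1}|f|_{k+2}$. Hence, for $\mathrm{Re}\,\zeta\ge\max(\lambda_k,\lambda_{k+2})$,
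$$
|\partial_\zeta Gf|_k=|G^2f|_k\le C|\zeta|^{-2}|f|_{k+4}.
$$
Lemma 1 gives $|P_tf|_k\le C|f|_{k+4}$ for $t\le T$. In Case II, Sobolev's inequality and the integrability of $\rho$ then yield, for $|\alpha|\le k$,
$$
|\partial^\alpha P_tf(0)|\le C|P_tf|_{k+d}\le C\|f\|_{k+d+4}.
$$
The assumptions are invariant under translations. In both cases we conclude that
$$
\|P_tf\|_p\le C\|f\|_{p+d+4}\qquad\text{for all }p\ge2 .\tag{18}
$$

**Step 3** (Interpolation). Let $\|f\|_{k+\theta}\le1$. A Littlewood–Paley decomposition gives $f=\sum_{r\ge0}f^r$ with $\|f^r\|_p\le C2^{r(p-k-\theta)}$ for all $p\ge0$. We combine the Landau–Kolmogorov inequality, the bound $\|P_tf^r\|_0\le C\|f^r\|_0$ and (18). For $p>k$,
$$
\|P_tf^r\|_k\le C\|P_tf^r\|_0^{1-k/p}\|P_tf^r\|_p^{k/p}\le C2^{-r(\theta-(d+4)k/p)} .
$$
This is summable in $r$ once $p>(d+4)k/\theta$. ∎

## 5 The Distance Between Two Semigroups

### 5.1 Standing Assumptions

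Let $\widehat{\mathcal L}=\widehat Q+\widehat{\mathcal A}$ be a second model satisfying $H_0$–$H_3$, with $\widehat n\le n$ modes. The two models are linked by stochastic matrices $J(x)$, of size $n\times\widehat n$, and $\Pi(x)$, of size $\widehat n\times n$, such that
$$
\Pi J=1,\qquad\|J\|_k+\|\Pi\|_k\le K_k .
$$
The choice $J=\Pi=1$ compares two models with the same modes. We assume that
$$
\big\|(1-Q)^{-1}-J(1-\widehat Q)^{-1}\Pi\big\|_4\le\eta,\qquad
\big\|(\Pi\mathcal AJ-\widehat{\mathcal A})g\big\|_0\le\varepsilon\|g\|_6\quad\text{for all }g.\tag{19}
$$

### 5.2 Upper Bounds on the Distance

**Theorem 7.** *For $0<t\le T$,*
$$
\|P_tf-J\widehat P_t\Pi f\|_0\le C\Big(\varepsilon+\frac\eta t\Big)\|f\|_7 .
$$
*If $f$ does not depend on the mode, then $\eta/t$ may be replaced by $\eta$.*

**Proof.** Put $\widetilde P=J\widehat P\Pi$, $\widetilde\Phi=J\widehat\Phi\Pi$, $\widetilde R=J\widehat R\Pi$, $D=\Phi-\widetilde\Phi$ and
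$$
\widetilde{\mathcal A}=\mathcal A-J(\Pi\mathcal AJ-\widehat{\mathcal A})\Pi .
$$
Then $\Pi\widetilde{\mathcal A}J=\widehat{\mathcal A}$, so variation of constants for the second model reads
$$
\widetilde P=\widetilde\Phi+\widetilde\Phi*\widetilde{\mathcal A}\widetilde P .\tag{20}
$$

**Step 1** (The frozen semigroups). Since $\Pi J=1$, the family $\widetilde R$ satisfies the resolvent identity. Set $N=1+(1-\zeta)R(\zeta)$ and $\widetilde N=1+(1-\zeta)\widetilde R(\zeta)$. Then
$$
R(\zeta)-\widetilde R(\zeta)=N\big(R(1)-\widetilde R(1)\big)\widetilde N,\qquad\partial_\zeta N=-RN,\qquad\partial_\zeta\widetilde N=-\widetilde R\widetilde N .
$$
By (10), $\|\partial_\zeta^p(R-\widetilde R)\|_4\le C\eta|\zeta|^{-p}$ for $p\le2$ and $\mathrm{Re}\,\zeta\ge1$. Applying Lemma 1 to $D$ and to its primitive,
$$
\|D_t\|_4\le\frac{C\eta}t,\qquad\Big\|\int_0^tD_s\,ds\Big\|_4\le C\eta .\tag{21}
$$

**Step 2** (Two convolutions). Let $B=D*\widetilde{\mathcal A}\widetilde\Phi$ and $B'=\Phi*\mathcal AD$. We claim that
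$$
\|B_tg\|_2+\|B'_tg\|_2\le C\eta\|g\|_4 .\tag{22}
$$
In each integral, let $s$ be the argument of $D$. On $[t/2,t]$, use the first bound in (21). On $[0,t/2]$, integrate by parts and use the second bound, together with $\|\partial_s\Phi_{t-s}\|_4+\|\partial_s\widetilde\Phi_{t-s}\|_4\le C/t$. This proves (22).

**Step 3** (A perturbed test function). Define
$$
W=\Phi+\Phi*\widetilde{\mathcal A}\widetilde P=\widetilde P+D+\Theta,\qquad\Theta=D*\widetilde{\mathcal A}\widetilde P .
$$
We have $W_0=1$ and $\partial_tW-\mathcal LW=\widetilde{\mathcal A}\widetilde P-\mathcal AW$. Formula (8) gives
$$
P-\widetilde P=D+\Theta+P*\mathcal A\Theta+P*\mathcal AD+P*(\mathcal A-\widetilde{\mathcal A})\widetilde P .
$$
We estimate the last four terms.

- By (20), $\Theta=B+B*\widetilde{\mathcal A}\widetilde P$. Theorem 6 gives $\|\widetilde{\mathcal A}\widetilde P_tf\|_4\le C\|f\|_7$, so $\|\Theta_tf\|_2\le C\eta\|f\|_7$. This controls both $\Theta$ and $P*\mathcal A\Theta$.
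- Since $P=\Phi+P*\mathcal A\Phi$, we have $P*\mathcal AD=B'+P*\mathcal AB'$, which is controlled by (22).
- Finally, $(\mathcal A-\widetilde{\mathcal A})\widetilde P_tf=J(\Pi\mathcal AJ-\widehat{\mathcal A})\widehat P_t\Pi f$. By Theorem 6, its supremum norm is at most $C\varepsilon\|f\|_7$.

Altogether,
$$
\|P_tf-\widetilde P_tf-D_tf\|_0\le C(\varepsilon+\eta)\|f\|_7 .
$$
The first assertion now follows from (21). If $f$ does not depend on the mode, then $D_tf=0$, because $\Phi_t$ and $\widetilde\Phi_t$ are stochastic matrices. ∎

A first consequence is that stiffness does not amplify relative errors in the rates.

**Corollary 8.** *Let $J=\Pi=1$. Suppose that $|\partial^\alpha(q_{ij}-\widehat q_{ij})|\le\delta(1+q_{ij})$ for $i\neq j$ and $|\alpha|\le4$, with $\delta\le1/2$. Then Theorem 7 holds with $\eta=C\delta$.*

**Proof.** Take $\lambda=\zeta=1$. Since $R-\widehat R=\widehat R(Q-\widehat Q)R$,
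$$
(R-\widehat R)_{lp}=\sum_{i\ne j}\widehat Z_{li}\,\widehat m_i\,(q_{ij}-\widehat q_{ij})(R_{jp}-R_{ip}).
$$
The tree formula (23) below gives $\widehat m_i\le Cm_i$. Hence the derivatives of $\widehat m_i(q_{ij}-\widehat q_{ij})$ up to order four are bounded by $C\delta(1+F_{ij})$. We conclude with (10) and (11). ∎

## 6 Averaging Without Separation of Scales

### 6.1 Theoretical Framework

#### 6.1.1 The Regimes

In this section $\lambda=1$, so that $m_i$ and $F_{ij}$ are given by (5). Let $M\ge1$. A partition of $S$ into classes is called *$M$-admissible* if, for every $x$, any two modes of the same class are joined by a path of pairs $\{i,j\}\subset S$ with
$$
F_{ij}(x)+F_{ji}(x)\ge M .
$$
One such partition, which we call *canonical*, consists of the connected components of the graph $\{\{i,j\}:\inf_x(F_{ij}+F_{ji})\ge M\}$.

#### 6.1.2 The Averaged Model

Let $[i]$ be the class of $i$. For a class $U$, put
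$$
\overline m_U=\sum_{i\in U}m_i,\qquad J_{iU}=1_{\{i\in U\}},\qquad\Pi_{Ui}=1_{\{i\in U\}}\frac{m_i}{\overline m_U}.
$$
The averaged process $(\overline X,\overline I)$ has generator $\overline{\mathcal L}=\Pi\mathcal LJ$ and semigroup $\overline P_t$. In the class $U$, its covariance is $\sum_i\Pi_{Ui}a_i$ and its drift is $\sum_i\Pi_{Ui}b_i$. It jumps to $(x+c_{ij}(z,x),[j])$ with intensity $\Pi_{Ui}\gamma_{ij}$.

#### 6.1.3 The Result

**Theorem 9.** **A.** *For every $M\ge1$, every $M$-admissible partition and $0<t\le T$,*
$$
\sup_{x,i}\big|\mathbb E_{x,i}\varphi(X_t)-\mathbb E_{x,[i]}\varphi(\overline X_t)\big|\le\frac CM\|\varphi\|_7,\qquad
\|P_tf-J\overline P_t\Pi f\|_0\le\frac C{Mt}\|f\|_7 .
$$

**B.** *Suppose in addition that $1+q_{ij}(x)\le K_0(1+q_{ij}(y))$ for all $x,y$, and take the canonical partition. In the averaged model, replace the jumps that preserve the class and have $\ell(z)\le1/M$ by their mean drift. The bounds in A remain true, and the resulting process makes at most $CM$ jumps on $[0,T]$ in expectation.*

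**C.** *Let $(X',I')$ solve the martingale problem for the operator obtained from (1) by replacing $\frac12\mathrm{Tr}(a_i\nabla^2f_i)$ with*
$$
\int\big[f_i(x+y)-f_i(x)-y\cdot\nabla f_i(x)\big]\nu_i(x,dy),\qquad\text{where }\int yy^{\mathsf T}\nu_i(x,dy)=a_i(x).
$$
*Then the error bounds in A and B hold with $(X',I')$ in place of $(X,I)$, after adding $C\sup_{x,i}\int|y|^3\nu_i(x,dy)$ times the $C^7$ norm of the test function.*

The regimes of [1] (Brownian motion, drift and retained jumps) can thus be combined with arbitrary switching. The accuracy and the number of jumps to be simulated are governed by $M$, whatever the rates are.

When a small parameter is present, a limit exists for any number of time scales and any structure of recurrent and transient modes.

**Corollary 10.** *Let $c_{ij}=0$ for $i\ne j$, let $\mathcal A$ be fixed, and let*
$$
q_{ij}^\epsilon=\epsilon^{-r_{ij}}g_{ij}(x),\qquad r_{ij}\ge0,\quad0\le g_{ij}\in C_b^\infty,
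$$
*with $\inf g_{ij}>0$ whenever $r_{ij}>0$. There are constants $\delta,C'>0$, a model $\widehat{\mathcal L}$ and matrices $\widehat J,\widehat\Pi$ as in Section 5.1, all independent of $\epsilon$, such that*
$$
\|P_t^\epsilon f-\widehat J\widehat P_t\widehat\Pi f\|_0\le C'\epsilon^\delta t^{-1}\|f\|_7,\qquad0<\epsilon\le1,\quad0<t\le T .
$$
*The factor $t^{-1}$ can be omitted if $f$ does not depend on the mode.*

Both statements are proved in Section 8.3, where $\widehat{\mathcal L}$ is constructed explicitly.

### 6.2 Simple Examples

**Example 11.** In each case $d=1$, and the coefficients that are not mentioned vanish.

1. *The order $1/M$ is optimal.* Let $n=2$, $b_1=-b_2=1$ and $q_{12}=q_{21}=M/2$. Then $F_{12}+F_{21}=M$, the two modes merge, and $\overline X$ is constant. For $X_0=0$, the function $y(t)=\mathbb E\cos X_t$ solves $y''+My'+y=0$ with $y(0)=1$ and $y'(0)=0$. Hence $1-y(1)\sim1/M$.

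2. *Fluxes cannot be replaced by rates in the criterion.* Let $n=3$, $q_{12}=q_{13}=\kappa$ and $b_2=-b_3=1$. For large $\kappa$, all modes are linked by fast transitions. Yet $X_t-X_0$ is close to $t$ or to $-t$, so the modes must not be merged. Accordingly, $F_{12}=F_{13}\le1/2$.

3. *Condition (2) cannot be weakened.* Let $n=2$, $q_{12}=q(x)$ and $q_{21}=0$. Then (3) bounds $\|e^{-tq}\|_k$ for $t\le1$. Taking $t=1/(1+q(x))$ and differentiating the logarithm at the point $x$ gives back (2).

4. *The constants must depend on $n$.* Let $q_{i,i+1}=ne^{\sin x}$ for $i<n$. The probability of going from mode $1$ to mode $n$ by time $1$ is $\mathbb P(\mathrm{Poisson}(ne^{\sin x})\ge n-1)$. Its derivative at $x=0$ is asymptotic to $\sqrt{n/2\pi}$.

## 7 A Uniformly Accurate Splitting Scheme

Suppose that $c_{ij}=0$ for $i\ne j$, so that $\mathcal A$ generates the motion with a frozen mode. Let $\mathcal S_h$ be any Markov operator such that
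$$
\|(\mathcal S_h-1-h\mathcal A)g\|_0\le Ch^2\|g\|_4 .
$$
One may take $e^{h\mathcal A}$, or an Euler step if $\mathcal A$ has no jumps. One step of the scheme first draws a new mode from the matrix $e^{hQ(x)}$ and then moves $x$ according to $\mathcal S_h$. No partition has to be chosen.

**Theorem 12.** *If $f$ does not depend on the mode and $Nh\le T$, then*
$$
\big\|P_{Nh}f-(\Phi_h\mathcal S_h)^Nf\big\|_0\le Ch\|f\|_9 .
$$

There is no condition relating $h$ to the rates. The proof is given in Section 8.4.

## 8 Proof of the Results

### 8.1 Proof of Lemma 2

**Step 1** (The weights). The matrix $\lambda R(\lambda)$ is stochastic and has a positive diagonal. Hence $m_i>0$ and $\sum_im_i=n$. By (9), $(m_i/n)$ is the invariant law of the chain with rates $q_{ij}+\lambda/n$. The Markov chain tree theorem [9, Chapter 6, Section 3] gives
$$
m_i=\frac{nT_i}{\sum_jT_j},\qquad T_i=\sum_{\mathfrak t}\prod_{(j\to l)\in\mathfrak t}\Big(q_{jl}+\frac\lambda n\Big),\tag{23}
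$$
where $\mathfrak t$ runs over the spanning trees of $S$ directed towards $i$.

By $H_2$, each factor $g$ in (23) satisfies $|\partial^\alpha g|\le Cg$ for all $\alpha$. This property is preserved by sums, products and quotients of positive functions. This proves (a). It also shows that $|\partial^\alpha F_{ij}|\le C(1+F_{ij})$ for $i,j\in S_0$.

**Step 2** (The circulation). By (9), the incoming and outgoing fluxes agree at every vertex of $S_0$. Let $\langle u,v\rangle=\sum_iu_i\bar v_i$, and recall that $u_0=v_0=0$. With sums over ordered pairs of distinct points of $S_0$,
$$
\langle Au,v\rangle-(\zeta-\lambda)\langle mu,v\rangle=\sum F_{ij}(u_i-u_j)\bar v_i=\sum F_{ij}u_j(\bar v_j-\bar v_i).\tag{24}
$$
For fixed $u,v\in\mathbb C^n$, this identity may be differentiated in $x$. For $v=u$, its real part equals $\frac12\Lambda(u)$, where $\Lambda(u)=\sum F_{ij}|u_i-u_j|^2$.

**Step 3** (The basis of cuts). Fix $x$ and $\zeta$. Choose a spanning tree of the complete graph on $S_0$ with maximal total weight $\sum w_e$. Removing an edge $e$ splits the tree into two parts. Let $\chi_e$ be the indicator of the part that does not contain $0$. By maximality,
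$$
\chi_e(i)\ne\chi_e(j)\quad\Longrightarrow\quad w_{ij}\le w_e .\tag{25}
$$
Taking $j=0$ shows that $w_e\ge1+|\zeta-\lambda|m_i$ whenever $\chi_e(i)=1$.

The $n$ vectors $\chi_e$ form a basis of $\mathbb C^n$. In the expansion $u=\sum y_e\chi_e$, the coefficient $y_e$ is the increment of $u$ along $e$. The matrix $\chi$ with columns $\chi_e$, and its inverse, therefore have entries in $\{0,\pm1\}$.

Put $\mathsf A^\beta=\chi^{\mathsf T}(\partial^\beta A)\chi$ and $\mathsf A=\mathsf A^0$. Differentiate (24) and take $u=\chi_{e'}$, $v=\chi_e$. The first sum involves only pairs separated by $e'$, and the second only pairs separated by $e$. By (25) and Step 1,
$$
|\mathsf A^\beta_{ee'}|\le C\min(w_e,w_{e'}).\tag{26}
$$

**Step 4** (Coercivity). Let $A_\lambda=m(\lambda-Q)$. Applying (26) with $\zeta=\lambda$, and with the tree and weights belonging to that value, gives
$$
|\langle A_\lambda u,u\rangle|\le C\sum_ew_e|y_e|^2\le C\Lambda(u).
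$$
Return to general $\zeta$. By (24), $\frac12\Lambda(u)\le\mathrm{Re}\langle Au,u\rangle$. It follows that
$$
|\zeta-\lambda|\langle mu,u\rangle\le|\langle Au,u\rangle|+|\langle A_\lambda u,u\rangle|\le C|\langle Au,u\rangle|.
$$
Consequently,
$$
|\langle Au,u\rangle|\ge c\sum_{\{i,j\}\subset S_0}w_{ij}|u_i-u_j|^2\ge c\sum_ew_e|y_e|^2 .
$$
Let $\mathsf W=\mathrm{diag}(w_e)$. All singular values of $\mathsf W^{-1/2}\mathsf A\mathsf W^{-1/2}$ are then at least $c$, so $|\det\mathsf A|\ge c^n\det\mathsf W$.

**Step 5** (Conclusion). The matrices $\mathsf W^{-1}\mathsf A$ and $\mathsf A\mathsf W^{-1}$ have bounded entries by (26), and their determinants are bounded away from zero. By Cramer's rule,
$$
|\mathsf A^{-1}\mathsf W|+|\mathsf W\mathsf A^{-1}|\le C .\tag{27}
$$
Combined with (26), this bounds $\mathsf A^\beta\mathsf A^{-1}$ and $\mathsf A^{-1}\mathsf A^\beta$. Since $Z=\chi\mathsf A^{-1}\chi^{\mathsf T}$,
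$$
|(\partial^\beta A)Z|+|Z\,\partial^\beta A|\le C .\tag{28}
$$
Moreover,
$$
Z_{il}-Z_{jl}=\sum_{e,e'}\big(\chi_e(i)-\chi_e(j)\big)(\mathsf A^{-1})_{ee'}\,\chi_{e'}(l).
$$
By (25) and (27), $w_{ij}|Z_{il}-Z_{jl}|\le C$. The same argument applies to the columns, which proves (c) for $\alpha=0$.

Finally, $\partial^\alpha Z$ is a linear combination of products $Z(\partial^{\beta_1}A)Z\cdots(\partial^{\beta_p}A)Z$. By (28), it can be written both as $ZB$ and as $B'Z$ with $|B|+|B'|\le C$. This gives (b) and (c) for every $\alpha$. ∎

### 8.2 Proof of Lemma 4

By Lemma 2(a), $\|m\|_k\le C$. The drift terms in (13) are therefore bounded by $C|u|_k$.

For the diffusion part, the only terms containing $k+1$ derivatives of $u$ are
$$
\mathrm{Tr}(m_ia_iV)\quad\text{and}\quad\mathrm{Tr}\big(\partial_p(m_ia_i)V\big),\qquad V=\nabla^2\partial^\beta u_i,\quad|\beta|=k-1 .
$$
Their norms are at most $C\mathcal D_k(u)$. For the first term this is the Cauchy–Schwarz inequality. For the second it is (7), applied to $m_ia_i$ and to the real and imaginary parts of $V$.

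For the jumps, fix $i,j,z$ and let $\tau(x)=x+c_{ij}(z,x)$. We claim that
$$
|v\circ\tau|_0\le C|v|_0,\qquad|v\circ\tau-v|_0\le C\ell(z)|v|_1 .\tag{29}
$$
This is clear in Case I. In Case II, $\tau$ is a proper local diffeomorphism of $\mathbb R^d$, hence a diffeomorphism, and $\rho\circ\tau$ is comparable to $\rho$. The first bound follows by a change of variables. If $\sup|\nabla_xc_{ij}|\le1/2$, the same argument applies to the maps $x+sc_{ij}$, $0\le s\le1$, and integration in $s$ gives the second bound. Otherwise $\ell(z)\ge c$, and the second bound follows from the first.

By the chain rule, every term of $\partial^\beta(v\circ\tau)-(\partial^\beta v)\circ\tau$ contains a derivative of $c_{ij}$. Its norm is therefore at most $C\ell(z)|v|_{|\beta|}$. Leibniz's formula and (29) now show that the mark $z$ contributes at most $C\ell(z)\|\gamma(z)\|_k|u|_k$ to the left-hand side of (13). Integration in $z$ completes the proof of (13).

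For (14), the drift and diffusion terms are integrated by parts, using $|\partial^\alpha\rho|\le C\rho$. For the jumps, put $g=m_i\gamma_{ij}(z,\cdot)\rho$. A change of variables gives
$$
\int(u_j\circ\tau-u_j)\,g\,dx=\int(u_j\circ\tau)\big(g-(g\circ\tau)\det\nabla\tau\big)dx\le C\ell(z)\|\gamma(z)\|_1\int u_j\,\rho\,dx .
$$
We conclude by integrating in $z$. ∎

### 8.3 Proofs of the Results in Section 6

**Proof of Theorem 9.** We take $\lambda=\zeta=1$.

**Step 1** (The averaged model). The operator $\overline{\mathcal L}$ has the form (1), with marks $(z,i,j)$. Its switching matrix is $\overline Q=\Pi QJ$ and its remaining part is $\Pi\mathcal AJ$. By Lemma 2(a), $|\partial^\alpha\Pi_{Ui}|\le C\Pi_{Ui}$. Hence $\overline{\mathcal L}$ satisfies $H_0$–$H_3$ with constants depending only on $n,d,K$.

Let $\overline R=(1-\overline Q)^{-1}$, and let $m'_U$ and $F'_{UV}$ be the quantities (5) computed from $\overline Q$. Summing (9) over a class $V$ gives $\sum_U\overline m_U(1-\overline Q)_{UV}=|V|$, that is, $\overline m_V=\sum_U|U|\overline R_{UV}$. Therefore
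$$
m'_U\le\overline m_U\le n\,m'_U,\qquad F_{ij}\le nF'_{[i][j]}\quad\text{if }[i]\ne[j].\tag{30}
$$

**Step 2** (The resolvent distance). We have
$$
R(1)-J\overline R\Pi=ZY,\qquad Y=m-AJ\overline R\Pi .
$$
The entries of $AJ\overline R$ are
$$
(AJ\overline R)_{iV}=m_i\overline R_{[i]V}+\sum_{j\notin[i]}F_{ij}\big(\overline R_{[i]V}-\overline R_{[j]V}\big).
$$
Using (30), the bound $|\partial^\alpha F_{ij}|\le C(1+F_{ij})$, and (11) for the averaged model, we obtain $\|Y\|_k\le C$.

Each column of $Y$ sums to zero over every class. Indeed,
$$
\sum_{i\in U}Y_{il}=\overline m_U\big[\Pi-(1-\overline Q)\overline R\Pi\big]_{Ul}=0 .
$$
Choose a mode $i_U$ in each class. Then
$$
(ZY)_{pl}=\sum_U\sum_{i\in U}(Z_{pi}-Z_{pi_U})\,Y_{il}.
$$
At any given $x$, the modes $i$ and $i_U$ are joined by at most $n-1$ edges of weight at least $M$. Lemma 2(c) gives $|\partial^\alpha(Z_{pi}-Z_{pi_U})|\le C/M$. Thus, for every $k$,
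$$
\|R(1)-J\overline R\Pi\|_k\le C/M .\tag{31}
$$
Assertion A follows from Theorem 7 with $\eta=C/M$ and $\varepsilon=0$.

**Step 3** (Assertion B). The replacement leaves $\overline Q$ unchanged and preserves the assumptions. By Taylor's formula, (19) now holds with
$$
\varepsilon=C\int_{\{\ell\le1/M\}}\ell(z)^2\|\gamma(z)\|_0\,\mu(dz)\le C/M .
$$
This gives the error bounds. By $H_1$, the class-preserving jumps that remain have total intensity at most $CM$.

The additional hypothesis and (23) imply $1+F_{ij}(x)\le C(1+F_{ij}(y))$. For the canonical partition, we therefore have $\sup_xF_{ij}\le CM$ whenever $[i]\ne[j]$. By (30), the rate of leaving the class $U$ is at most $CM/\overline m_U\le CM/m'_U$. Inequality (12), applied to the reduced process, bounds the expected number of changes of class on $[0,T]$ by $CM$.

**Step 4** (Assertion C). Let $\mathcal L'$ be the new operator. Taylor's formula gives
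$$
\|(\mathcal L'-\mathcal L)g\|_0\le C\|g\|_3\sup_{x,i}\int|y|^3\nu_i(x,dy).
$$
Apply Dynkin's formula to $s\mapsto(P_{t-s}f)(X'_s,I'_s)$ and use Theorem 6. ∎

**Proof of Corollary 10.** Assumption $H_2$ holds uniformly in $\epsilon$, and it suffices to consider small $\epsilon$. We write $o$ for any term that is $O(\epsilon^\delta)$ in every $C_b^k$, for some $\delta>0$.

By (23), $m_i=\epsilon^{s_i}(m_i^*+o)$ with $s_i\ge0$ and $\inf m_i^*>0$. Hence $F_{ij}=\epsilon^{s_i-r_{ij}}(m_i^*g_{ij}+o)$. Take as classes the connected components of the graph of the pairs with $r_{ij}>s_i$. This partition is $M$-admissible with $M$ a negative power of $\epsilon$. By (31),
$$
R(1)=J\overline A^{\,-1}\overline m\,\Pi+o,\qquad\overline A=\overline m(1-\overline Q)=J^{\mathsf T}AJ .
$$
Only fluxes between different classes enter $\overline A$. Up to terms $o$, the matrices $\overline A$, $\overline m$ and $\Pi$ are therefore equal to limits $A^0$, $m^0$ and $\Pi^0$.

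Index by $1$ the classes on which $m^0$ is bounded below, and by $2$ the others, on which $m^0=0$. The first group is not empty, because $\sum m_i=n$. By (24), $\mathrm{Re}\langle A^0u,u\rangle\ge\frac12|u|^2$, so $A^0$ and its block $A^0_{22}$ have inverses in $C_b^\infty$.

The off-diagonal entries of $A^0$ are nonpositive, and its row sums are the entries of $m^0$. It follows that $(A^0_{22})^{-1}$ has nonnegative entries and that
$$
H=\begin{pmatrix}1\\-(A^0_{22})^{-1}A^0_{21}\end{pmatrix}
$$
is stochastic. Moreover,
$$
A^0H=\begin{pmatrix}m_1^0(1-\widehat Q)\\0\end{pmatrix}
$$
for a Markov generator $\widehat Q\in C_b^\infty$ on the classes of the first group.

Let $\widehat J=JH$, and let $\widehat\Pi$ consist of the rows of $\Pi^0$ in the first group. Then $\widehat\Pi\widehat J=1$ and
$$
R(1)=\widehat J(1-\widehat Q)^{-1}\widehat\Pi+o .
$$
Since $\mathcal A=\mathrm{diag}(\mathcal A_i)$, the operator $\widehat{\mathcal A}=\widehat\Pi\mathcal A\widehat J$ is diagonal, with entries $\sum_i\widehat\Pi_{Ui}\mathcal A_i$. Theorem 7 applies to $\widehat{\mathcal L}=\widehat Q+\widehat{\mathcal A}$, with $\varepsilon=0$. ∎

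### 8.4 Proof of Theorem 12

Let $\|f\|_9\le1$, $u_t=P_tf$ and $\psi_t=\mathcal Au_t$. Since $Qf=0$, we have $\partial_tu_t=P_t\mathcal Af$. Theorem 6 gives
$$
\|\psi_t\|_4+\|\partial_t\psi_t\|_4\le C .\tag{32}
$$
We compare
$$
u_{Nh}=f+\int_0^{Nh}\Phi_s\psi_{Nh-s}\,ds\qquad\text{with}\qquad v_N=f+h\sum_{l=1}^N\Phi_{lh}\psi_{(N-l)h}.
$$

Let $\Xi_l=\int_0^{lh}\Phi_s\,ds-h\sum_{p=1}^l\Phi_{ph}$. By (10), the interval $[0,h]$ contributes $O(h)$ to $\Xi_l$. On $[h,lh]$, the Riemann sum differs from the trapezoidal rule by $O(h)$. The error of the trapezoidal rule is at most $C\sum_{p\ge1}h^3(ph)^{-2}\le Ch$, again by (10). Thus $\|\Xi_l\|_4\le Ch$.

By (32), we have in the norm $\|\cdot\|_4$
$$
u_{Nh}-v_N=\sum_{l=1}^N(\Xi_l-\Xi_{l-1})\psi_{(N-l)h}+O(h).
$$
Summation by parts and (32) give $\|u_{Nh}-v_N\|_4\le Ch$. In particular, $\|v_N\|_4\le C$.

Finally, $v_{N+1}=\Phi_h(v_N+h\mathcal Au_{Nh})$, so
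$$
v_{N+1}-\Phi_h\mathcal S_hv_N=\Phi_h\big[h\mathcal A(u_{Nh}-v_N)-(\mathcal S_h-1-h\mathcal A)v_N\big].
$$
The right-hand side is $O(h^2)$ in the supremum norm. Since $\Phi_h\mathcal S_h$ is a Markov operator and $v_0=f$, summation gives $\|v_N-(\Phi_h\mathcal S_h)^Nf\|_0\le Ch$. Together with the bound on $u_{Nh}-v_N$, this proves the theorem. ∎
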